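\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Findim}{Findim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sh}{Sh}
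\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\SDiff}{\mathbin{\triangle}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ul}{\underline}

\title[Graphs with Gorenstein distance algebra]
{A characterization of the graphs with Gorenstein distance algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Xing proved that the distance algebra of a finite distributive lattice is Gorenstein. They asked which finite connected graphs $G$ have an Iwanaga--Gorenstein distance algebra $\Sigma_G$, and what its self-injective dimension is. We answer both questions for all graphs and over all commutative noetherian rings. The algebra $\Sigma_G$ is Gorenstein if and only if the ground ring is Gorenstein and finitely many explicit posets of vertices, which we call shadows, are acyclic. Its self-injective dimension is then given by the homology of order complexes. The proof factors the socle of each indecomposable injective module through a bounded complex of projectives. Over a field, this also shows that the big finitistic dimension of $\Sigma_G$ is at most $\diam G-1$ for every graph with an edge. As applications, we show that tope graphs of complexes of oriented matroids have Gorenstein distance algebras, that a semimodular lattice has one exactly when it is join-distributive, and that the Gorenstein property can depend on the characteristic of the field.
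\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The magnitude homology of a graph, defined by Hepworth and Willerton~\cite{HW17}, was identified by Asao and Ivanov~\cite{AI24} with the Tor-groups between the simple modules of a graded algebra. For a finite connected graph $G$ with vertex set $V$ and path metric $d$, this \emph{distance algebra} $\Sigma_G$ has a basis $\{b_{uv}\mid u,v\in V\}$. The product $b_{uv}b_{vw}$ is $b_{uw}$ if $v$ lies on a shortest path from $u$ to $w$, and all other products are zero. Chan and Xing studied the homological properties of $\Sigma_G$ in~\cite{CX26a,CX26b} and posed the following problem.

\begin{que}[{\cite[Question~1.1]{CX26b}}]\label{que:main}
For which $G$ is $\Sigma_G$ Iwanaga--Gorenstein, and how is its self-injective dimension obtained from $G$?
\end{que}

The answers known so far concern special classes of graphs. The main theorem of~\cite{CX26b} states that $\Sigma_G$ is Gorenstein over every Gorenstein ring $R$ when $G$ is the Hasse graph of the lattice $\mathcal J(P)$ of order ideals of a finite poset $P$. It bounds the self-injective dimension by $\idim R+|P|-2$ for $|P|\geq3$. Over a field, that paper also computes the minimal resolutions of the injective modules. In~\cite{CX26a}, the self-injective distance algebras are characterized, modular lattices that are not distributive are shown not to be Iwanaga--Gorenstein, and trees, cycles, complete and complete bipartite graphs, grids and punctured hypercubes are treated individually.

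We answer Question~\ref{que:main} in full. For $x\in V$, order $V$ by
\[
 u\leq_x v\quad:\Longleftrightarrow\quad d(x,v)=d(x,u)+d(u,v).
\]
For $w,z\in V$ and an integer $r\geq0$, consider the subposets
\[
 \Sh_x(w,r):=\{u\in V\mid d(x,w)+d(w,u)\leq d(x,u)+r\},\qquad
 V_x^{>z}:=\{u\in V\mid z<_xu\}
\]
of $(V,\leq_x)$. The first consists of the vertices that can be reached from $x$ via $w$ with a detour of at most $r$. Borrowing a word from hyperbolic geometry, we call it a \emph{shadow} from $x$. It is all of $V$ once $r\geq2d(x,w)$. For a field $\Bbbk$, put
\[
 h_\Bbbk(G):=\max\{k\geq0\mid\widetilde H_{k-1}(V_x^{>z};\Bbbk)\neq0\text{ for some }x,z\in V\},
\]
where the homology of a poset is that of its order complex.

\begin{main}\label{main:criterion}
\textnormal{(see Theorem~\ref{thm:criterion} and Corollaries~\ref{cor:field} and~\ref{cor:ring})}
Let $G$ be a finite connected graph, and let $\Sigma$ be its distance algebra over a non-zero commutative noetherian ring $R$.
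\begin{enumerate}
\item $\Sigma$ is a Gorenstein $R$-algebra if and only if $R$ is Gorenstein and every shadow of $G$ is $R$-acyclic.
\item In this case, with $\kappa(\fp)$ denoting the residue field at $\fp$,
\[
 \idim\Sigma_\Sigma=\idim{}_\Sigma\Sigma=\sup_{\fp\in\Spec R}\bigl(\dim R_\fp+h_{\kappa(\fp)}(G)\bigr).
\]
\item Over a field $\Bbbk$, the algebra $\Sigma$ is Iwanaga--Gorenstein if and only if every shadow is $\Bbbk$-acyclic. Its self-injective dimension is then $h_\Bbbk(G)$, and the $k$-th term of the minimal projective resolution of the injective module $I_x$ contains the projective module $P_z$ with multiplicity $\dim_\Bbbk\widetilde H_{k-1}(V_x^{>z};\Bbbk)$.
\end{enumerate}
\end{main}

The proof starts from the complex of strict chains with which Chan and Xing resolve $I_x$ for distributive lattices. This complex $\cP^x_\bullet$ can be written down for any graph, and a direct computation shows that it resolves $I_x$ exactly when the shadows from $x$ are acyclic. The difficulty is the converse: one must rule out that $I_x$ has some other finite resolution when $\cP^x_\bullet$ is not exact. The new ingredient is that, for every vertex $z$ of every graph, the inclusion of the socle $S_z\to I_z$ factors through $\cP^z_\bullet$ in the derived category (Proposition~\ref{prop:lift}). As a result, any generator in the resolution of $I_x$ that is not accounted for by $\cP^x_\bullet$ forces another such generator one step later, so the resolution never ends.

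The same factorization gives information about graphs that are not Gorenstein.

\begin{main}\label{main:findim}
\textnormal{(see Theorem~\ref{thm:findim})}
For every finite connected graph $G$ with at least one edge, the big finitistic dimension of the distance algebra over a field $\Bbbk$ satisfies
\[
 \Findim\Sigma_G\leq\min\{h_\Bbbk(G),\ \diam G-1\}.
\]
\end{main}

The bound $\diam G-1$ is attained by the punctured hypercubes, by the computation in~\cite{CX26a}. Distance algebras are reductions of tiled orders~\cite{CX26a}, and finitistic dimensions in that setting were studied in~\cite{GKK91,GHZ98}. Our contribution is the explicit bound, and we do not claim that finiteness of the little finitistic dimension is new. The strategy of bounding $\Findim$ by embedding the simple modules into well-behaved ones appears in~\cite{GHZ98}, and related bounds are given in~\cite{Gel22,GI23}.

We then apply the criterion to \emph{partial cubes}, the isometric subgraphs of hypercubes, and to lattices.

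\begin{main}\label{main:families}
\textnormal{(see Corollaries~\ref{cor:com} and~\ref{cor:half} and Theorems~\ref{thm:semimodular} and~\ref{thm:char})}
Let $R$ be a Gorenstein ring.
\begin{enumerate}
\item The tope graph of a simple complex of oriented matroids has a Gorenstein distance $R$-algebra. In particular, so does every finite median graph.
\item The Hasse graph of a finite semimodular lattice has a Gorenstein distance $R$-algebra if and only if the lattice is join-distributive.
\item For the lattice $\mathcal J(P)$, the self-injective dimension is at most $\idim R+\lfloor|P|/2\rfloor$, and this is attained for each value of $|P|$.
\item For each integer $m\geq2$, there is a partial cube whose distance algebra over a field $\Bbbk$ is Iwanaga--Gorenstein if and only if $m\neq0$ in $\Bbbk$.
\end{enumerate}
\end{main}

Part (1) contains the Gorenstein property proved in~\cite{CX26b}. Its topological input is a contractibility theorem of Hochst\"attler, Keip and Knauer~\cite{HKK25}, which extends one of Hochst\"attler and Welker~\cite{HW19} and was found in the study of Varchenko determinants. Part (2) extends the result of~\cite{CX26a,CX26b} on modular lattices. Part (4) shows that no answer to Question~\ref{que:main} can be independent of the field.

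\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the algebraic and topological notation. Section~\ref{sec:complex} describes the complex of strict chains in terms of shadows. Section~\ref{sec:socle} establishes the factorization of the socle and deduces Theorems~\ref{main:criterion} and~\ref{main:findim}. The first three parts of Theorem~\ref{main:families} are proved in Section~\ref{sec:families}, and the last in Section~\ref{sec:char}. Appendix~\ref{app:rings} proves a standard change-of-rings formula.

\medskip
\noindent\textbf{Conventions and notation.}
The letter $R$ stands for a non-zero commutative noetherian ring and $\Bbbk$ for a field. Graphs are finite, simple and connected. Modules are right modules and need not be finitely generated. Gradings are by $\mathbb Z$, and the shift $M(\ell)$ is defined by $M(\ell)_j=M_{j-\ell}$. The word ``degree'' refers to this grading unless we say ``homological degree''.

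\medskip
\noindent\textbf{Use of AI.}
This paper was written by an AI system. Its proofs have not been checked by a referee or by a proof assistant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gorenstein algebras}

A two-sided noetherian ring is \emph{Iwanaga--Gorenstein} if it has finite injective dimension over itself on both sides. Following~\cite{IK22}, a finite projective $R$-algebra $A$ is a \emph{Gorenstein $R$-algebra} if each non-zero localization $A_\fp$, for $\fp\in\Spec R$, is Iwanaga--Gorenstein. For a finite-dimensional algebra $A$, the \emph{big finitistic dimension} $\Findim A$ is the supremum of the finite projective dimensions of arbitrary $A$-modules.

The next lemma is standard. We use it to pass from fields to general ground rings.

\begin{lem}\label{lem:rings}
Let $A$ be a non-zero $R$-algebra that is free of finite rank over $R$. Then $\idim A_A=\sup_\fp\idim(A_\fp)_{A_\fp}$, and for each $\fp\in\Spec R$ we have
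\[
 \idim(A_\fp)_{A_\fp}=\idim_{R_\fp}R_\fp+\idim\overline A_{\overline A},
 \qquad\text{where }\overline A:=A\otimes_R\kappa(\fp).
\]
Both sides are allowed to be infinite.
\end{lem}

\begin{proof}
See Appendix~\ref{app:rings}.
\end{proof}

\subsection{Distance algebras}

Let $G$ be a graph with vertex set $V$. The \emph{eccentricity} of $z\in V$ is $\ecc(z):=\max_ud(z,u)$. The distance $R$-algebra $\Sigma=\Sigma_G$ is free over $R$ on the elements $b_{uv}$, with
\[
 b_{uv}b_{v'w}=\begin{cases}b_{uw},&v=v'\text{ and }d(u,w)=d(u,v)+d(v,w),\\0,&\text{otherwise}.\end{cases}
\]
We grade it by $\deg b_{uv}=d(u,v)$, write $\Sigma_+$ for the part of positive degree, and put $e_u:=b_{uu}$. The graded modules that we need are
\[
 P_x:=e_x\Sigma,\qquad S_x:=P_x/P_x\Sigma_+,\qquad I_x:=\Hom_R(\Sigma e_x,R).
\]
Let $\{f_u\}_{u\in V}$ be the basis of $I_x$ dual to $\{b_{ux}\}_{u\in V}$. Then $I_xe_u=Rf_u$ lies in degree $-d(x,u)$, and
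\begin{equation}\label{eq:action}
 f_ub_{uv}=\begin{cases}f_v,&v\leq_xu,\\0,&\text{otherwise}.\end{cases}
\end{equation}
In particular, $f_x$ spans a submodule isomorphic to $S_x$. We write $\iota_x\colon S_x\to I_x$ for its inclusion. Filtering by degree shows that $I_x/S_x$ has a finite filtration with subquotients $S_w(-d(x,w))$ for $w\neq x$.

The anti-involution $b_{uv}\mapsto b_{vu}$ turns right modules into left modules. We always apply it to the second argument of a tensor product, so that $M\otimes_\Sigma N$ and $\Tor_k(M,N):=\Tor_k^\Sigma(M,N)$ are defined for two right modules. Thus $M\otimes_\Sigma P_u\cong Me_u$. The anti-involution also gives $\idim\Sigma_\Sigma=\idim{}_\Sigma\Sigma$, and we call this number $\idim\Sigma$. Over a field, vector space duality yields
\begin{equation}\label{eq:idim}
 \idim\Sigma=\max_{x\in V}\pdim I_x;
\end{equation}
see also \cite[Corollary~2.5]{CX26b}.

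Let $\cB^z_\bullet\to S_z$ be the normalized bar resolution relative to the subalgebra $\bigoplus_uRe_u$. The module $\cB^z_k$ is the direct sum of copies of $P_{v_k}$, one for each sequence $z=v_0,v_1,\dots,v_k$ with $v_{i-1}\neq v_i$ for all $i$. The generator $[v_0,\dots,v_k]$ of this copy has degree $\sum_id(v_{i-1},v_i)$, and
\begin{equation}\label{eq:bar}
 \partial[v_0,\dots,v_k]=\sum_{i=1}^{k-1}(-1)^i\epsilon_i\,[v_0,\dots,\widehat{v_i},\dots,v_k]
 +(-1)^k[v_0,\dots,v_{k-1}]\,b_{v_{k-1}v_k}.
\end{equation}
Here $\epsilon_i=1$ if $b_{v_{i-1}v_i}b_{v_iv_{i+1}}\neq0$, and $\epsilon_i=0$ otherwise.

\subsection{Order complexes}

For a finite poset $U$, let $\widetilde C_\bullet(U)$ be the augmented chain complex of its order complex, with coefficients in $R$. For a subposet $U'$, put $C_\bullet(U,U'):=\widetilde C_\bullet(U)/\widetilde C_\bullet(U')$. We say that $U$ is \emph{$R$-acyclic}, or just \emph{acyclic}, if $\widetilde C_\bullet(U)$ is exact, and likewise for simplicial complexes. The empty poset has $\widetilde H_{-1}=R$, so it is not acyclic. A poset with a least or a greatest element is acyclic.

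A chain lies in an upset if and only if its least member does. Hence the order complex of a union of upsets is the union of their order complexes. The Mayer--Vietoris spectral sequence \cite[Section~VII.4]{Bro82} therefore gives the following form of the nerve theorem.

\begin{lem}\label{lem:nerve}
Let a finite poset $U$ be the union of a finite family of upsets $U_i$. Suppose that each intersection of one or more of the $U_i$ is empty or acyclic. Then $U$ has the same reduced homology as the nerve, the simplicial complex whose non-empty faces are the index sets $J$ with $\bigcap_{i\in J}U_i\neq\emptyset$.
\end{lem}

\subsection{Shadows}

For $x,w,u\in V$, define the \emph{detour}
\[
 \delta_{x,w}(u):=d(x,w)+d(w,u)-d(x,u),
\]
so that $\Sh_x(w,r)=\{u\mid\delta_{x,w}(u)\leq r\}$. The triangle inequality gives $0\leq\delta_{x,w}(u)\leq2d(x,w)$. If $u\leq_xv$, then
\begin{equation}\label{eq:detour}
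 \delta_{x,w}(u)-\delta_{x,w}(v)=d(v,u)+d(u,w)-d(v,w)\geq0.
\end{equation}
Thus shadows are upsets of $(V,\leq_x)$. The shadow $\Sh_x(w,0)=\{u\mid w\leq_xu\}$ has least element $w$, so it is always acyclic.

\begin{eg}\label{eg:shadows}
The following agree with the results of~\cite{CX26a}.
\begin{enumerate}
\item If $(V,\leq_x)$ has a greatest element, then every shadow from $x$ contains it and is acyclic. This applies to every vertex of an even cycle or a hypercube.
\item In the odd cycle on $\mathbb Z/(2n+1)$, the shadow $\Sh_0(1,1)$ is the disjoint union of the chain $1<\dots<n$ and the point $n+1$. It is not acyclic.
\item In $K_{2,3}$ with parts $\{p,q\}$ and $\{a,b,c\}$, the shadow $\Sh_a(b,2)$ consists of $p,q$ lying below $b,c$. Its order complex is a circle.
\end{enumerate}
\end{eg}

\section{The complex of strict chains}\label{sec:complex}

Fix $x\in V$. The construction below is that of \cite[Section~3 and Appendix~A]{CX26b}, with the grading added.

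\subsection{The complex}

For $k\geq0$, let $\cP^x_k$ be the direct sum of the modules $P_{u_0}(-d(x,u_0))$ over all chains $u_0<_x\dots<_xu_k$. Denote the generator of this summand by $\langle u_0,\dots,u_k\rangle$. Define
\begin{equation}\label{eq:diff}
 \partial\langle u_0,\dots,u_k\rangle:=\langle u_1,\dots,u_k\rangle\,b_{u_1u_0}
 +\sum_{i=1}^k(-1)^i\langle u_0,\dots,\widehat{u_i},\dots,u_k\rangle\qquad(k\geq1),
\end{equation}
and define $\varepsilon\colon\cP^x_0\to I_x$ by $\varepsilon\langle u\rangle:=f_u$. These maps preserve degrees. Since $b_{u_2u_1}b_{u_1u_0}=b_{u_2u_0}$ along a chain, the usual cancellation of faces gives $\partial^2=0$. Equation \eqref{eq:action} gives $\varepsilon\partial=0$.

We obtain a complex $\cP^x_\bullet$ of finitely generated graded projective modules, with $\cP^x_k=0$ for $k>\ecc(x)$. Write $\widetilde\cP^x_\bullet$ for the augmented complex, which has $I_x$ in homological degree $-1$.

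\begin{lem}\label{lem:top}
For $z\in V$, the complex $\cP^x_\bullet\otimes_\Sigma S_z$ is concentrated in degree $-d(x,z)$, and its $k$-th homology is $\widetilde H_{k-1}(V_x^{>z};R)$.
\end{lem}

\begin{proof}
Only the chains with $u_0=z$ survive, and the first term of \eqref{eq:diff} becomes zero because $b_{u_1u_0}\in\Sigma_+$. Deleting $u_0$ identifies the result with $\widetilde C_{\bullet-1}(V_x^{>z})$, with the differential negated.
\end{proof}

\subsection{Exactness of the complex}

We examine $\widetilde\cP^x_\bullet$ one vertex and one degree at a time. The next lemma is a graded version of \cite[Lemma~3.6]{CX26b}, valid for all graphs.

\begin{lem}\label{lem:local}
Let $w\in V$ and $j\in\mathbb Z$, and put $r:=j+d(x,w)$. Then
\[
 (\widetilde\cP^x_\bullet e_w)_j\cong
 \begin{cases}
 0,&r<0\text{ or }r>2d(x,w),\\
 \widetilde C_\bullet(\Sh_x(w,0)),&r=0,\\
 C_\bullet(\Sh_x(w,r),\Sh_x(w,r-1)),&r\geq1.
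 \end{cases}
\]
In particular, this complex is exact when $j\leq-d(x,w)$.
\end{lem}

\begin{proof}
The elements $\langle u_0,\dots,u_k\rangle b_{u_0w}$ form an $R$-basis of $\cP^x_ke_w$. Such an element has degree
\[
 d(u_0,w)-d(x,u_0)=\delta_{x,w}(u_0)-d(x,w).
\]
So the part of degree $j$ has a basis indexed by the chains with $\delta_{x,w}(u_0)=r$. These are the chains that lie in $\Sh_x(w,r)$ and, if $r\geq1$, do not lie in $\Sh_x(w,r-1)$.

By \eqref{eq:detour}, the product $b_{u_1u_0}b_{u_0w}$ is $b_{u_1w}$ if $\delta_{x,w}(u_1)=r$, and is zero if $\delta_{x,w}(u_1)<r$. Hence \eqref{eq:diff} becomes the relative simplicial boundary. Finally, $I_xe_w=Rf_w$ occurs only for $r=0$. In that case $w\leq_xu_0$, so $\varepsilon(\langle u_0\rangle b_{u_0w})=f_w$ and $\varepsilon$ is the simplicial augmentation.
\end{proof}

\begin{prop}\label{prop:exact}
The complex $\widetilde\cP^x_\bullet$ is exact if and only if every shadow from $x$ is $R$-acyclic.
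\end{prop}

\begin{proof}
Fix $w$. Since $\Sh_x(w,0)$ is acyclic, the long exact sequences of pairs show that all $\Sh_x(w,r)$ are acyclic if and only if all $C_\bullet(\Sh_x(w,r),\Sh_x(w,r-1))$ with $r\geq1$ are exact. Now apply Lemma~\ref{lem:local}.
\end{proof}

\section{Factorization of the socle and the Gorenstein criterion}\label{sec:socle}

\subsection{Lifting the socle}

The following holds whether or not $\widetilde\cP^z_\bullet$ is exact.

\begin{prop}\label{prop:lift}
For every $z\in V$, the assignment
\[
 \varphi[v_0,\dots,v_k]:=
 \begin{cases}
 \langle v_0,\dots,v_k\rangle\,b_{zv_k},&z=v_0<_zv_1<_z\dots<_zv_k,\\
 0,&\text{otherwise},
 \end{cases}
\]
defines a degree-preserving chain map $\varphi\colon\cB^z_\bullet\to\cP^z_\bullet$ that lifts $\iota_z\colon S_z\to I_z$.
\end{prop}

\begin{proof}
Let $\beta=[v_0,\dots,v_k]$ be a generator. By the triangle inequality, $\deg\beta\geq d(z,v_k)$, with equality if and only if $v_0<_z\dots<_zv_k$. In the case of equality, $\varphi\beta$ lies in $\cP^z_ke_{v_k}$ and has degree $d(z,v_k)$. So $\varphi$ is a well-defined homomorphism of degree zero. It lifts $\iota_z$ because $\varepsilon\varphi[z]=f_z$. It remains to prove $\partial\varphi\beta=\varphi\partial\beta$ for $k\geq1$.

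Suppose first that $\deg\beta>d(z,v_k)$. Both sides lie in $\cP^z_{k-1}e_{v_k}$ and have degree $\deg\beta$. By Lemma~\ref{lem:local}, this module is zero in all degrees above $d(z,v_k)$, so both sides vanish.

Now suppose that $z=v_0<_z\dots<_zv_k$. By \eqref{eq:diff},
\[
 \partial\varphi\beta=\langle v_1,\dots,v_k\rangle\,b_{v_1z}b_{zv_k}
 +\sum_{i=1}^k(-1)^i\langle v_0,\dots,\widehat{v_i},\dots,v_k\rangle\,b_{zv_k}.
\]
The first term is zero, since $d(v_1,v_k)=d(z,v_k)-d(z,v_1)<d(v_1,z)+d(z,v_k)$. On the other hand, all the coefficients $\epsilon_i$ in \eqref{eq:bar} equal $1$, so
\[
 \varphi\partial\beta=\sum_{i=1}^{k-1}(-1)^i\langle v_0,\dots,\widehat{v_i},\dots,v_k\rangle\,b_{zv_k}
 +(-1)^k\langle v_0,\dots,v_{k-1}\rangle\,b_{zv_{k-1}}b_{v_{k-1}v_k}.
\]
As $b_{zv_{k-1}}b_{v_{k-1}v_k}=b_{zv_k}$, the two expressions agree.
\end{proof}

\begin{cor}\label{cor:factor}
For every $\Sigma$-module $M$ and every $k\geq0$, the map induced by $\iota_z$ factors as
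\[
 \Tor_k(M,S_z)\longrightarrow H_k(M\otimes_\Sigma\cP^z_\bullet)\longrightarrow\Tor_k(M,I_z).
\]
If $M$ is graded, both maps preserve degrees.
\end{cor}

\begin{proof}
Let $Q_\bullet\to I_z$ be a graded projective resolution. Since the terms of $\cP^z_\bullet$ are projective, the comparison theorem gives a graded chain map $\psi\colon\cP^z_\bullet\to Q_\bullet$ over the identity of $I_z$. Then $\psi\varphi$ is a map of projective resolutions that lifts $\iota_z$, so it induces the given map on $\Tor$.
\end{proof}

The next lemma is the mechanism that produces infinite resolutions.

\begin{lem}\label{lem:propagate}
Let $M$ be a graded module, $z\in V$ and $j\in\mathbb Z$. Assume that $(Me_u)_{j+d(z,u)}=0$ for all $u\in V$. If $\Tor_k(M,S_z)_j\neq0$, then $\Tor_{k+1}(M,S_w)_{j+d(z,w)}\neq0$ for some $w\neq z$.
\end{lem}

\begin{proof}
Each term of $M\otimes_\Sigma\cP^z_\bullet$ is a direct sum of modules $(Me_u)(-d(z,u))$, and these vanish in degree $j$ by assumption. By Corollary~\ref{cor:factor}, the second map in the exact sequence
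\[
 \Tor_{k+1}(M,I_z/S_z)_j\longrightarrow\Tor_k(M,S_z)_j\longrightarrow\Tor_k(M,I_z)_j
\]
is zero. Hence $\Tor_{k+1}(M,I_z/S_z)_j\neq0$. The same must then hold with $I_z/S_z$ replaced by one of its subquotients $S_w(-d(z,w))$, where $w\neq z$. This is the assertion.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
For a vertex $x$ of a graph $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\pdim I_x<\infty$.
\item $\Tor_k(I_x,S_z)_j=0$ for all $k\geq0$, $z\in V$ and $j>-d(x,z)$.
\item $\cP^x_\bullet$ is a projective resolution of $I_x$.
\item Every shadow from $x$ is $R$-acyclic.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (c) and (d) is Proposition~\ref{prop:exact}. Also, (c) implies (a) because $\cP^x_\bullet$ is bounded.

(a)$\Rightarrow$(b): Suppose that $\Tor_k(I_x,S_z)_j\neq0$ for some $j>-d(x,z)$. For every $u\in V$, we have
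\begin{equation}\label{eq:excess}
 j+d(z,u)>-d(x,z)+d(z,u)\geq-d(x,u).
\end{equation}
Since $I_xe_u$ is concentrated in degree $-d(x,u)$, Lemma~\ref{lem:propagate} applies to $M=I_x$. It gives a vertex $w$ with $\Tor_{k+1}(I_x,S_w)_{j'}\neq0$, where $j'=j+d(z,w)$. By \eqref{eq:excess}, we again have $j'>-d(x,w)$. The argument can therefore be repeated indefinitely, and $\pdim I_x=\infty$.

(b)$\Rightarrow$(c): Put $C_\bullet:=\widetilde\cP^x_\bullet$ and suppose that it is not exact. Choose $j$ minimal such that $(C_\bullet e_w)_j$ is not exact for some $w$. By Lemma~\ref{lem:local}, $j>-d(x,w)$. Let $T$ be the total complex of the double complex $(C_\bullet\otimes_\Sigma\cB^w_\bullet)_j$, which is bounded below in both directions. We compute its homology in two ways.

For $l\geq1$, the generators of $\cB^w_l$ have positive degree. Hence $(C_\bullet\otimes_\Sigma\cB^w_l)_j$ is a direct sum of complexes $(C_\bullet e_v)_{j'}$ with $j'<j$, and these are exact by the choice of $j$. Since $\cB^w_0=P_w$, it follows that $T$ has the homology of $(C_\bullet e_w)_j$. So $T$ is not exact.

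For fixed $k$, the homology of $(C_k\otimes_\Sigma\cB^w_\bullet)_j$ is $\Tor_\bullet(C_k,S_w)_j$. This vanishes for $k=-1$ by (b). It also vanishes for $k\geq0$, because $C_k$ is projective and $C_k\otimes_\Sigma S_w$ lies in degree $-d(x,w)<j$ by Lemma~\ref{lem:top}. So $T$ is exact, a contradiction.
\end{proof}

\begin{cor}\label{cor:field}
Let $R=\Bbbk$. Then $\Sigma_G$ is Iwanaga--Gorenstein if and only if every shadow of $G$ is $\Bbbk$-acyclic. In this case $\idim\Sigma_G=h_\Bbbk(G)$, and the $k$-th term of the minimal projective resolution of $I_x$ is
\[
 \bigoplus_{z\in V}P_z\otimes_\Bbbk\widetilde H_{k-1}(V_x^{>z};\Bbbk).
\]
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:criterion} and \eqref{eq:idim}. The multiplicity of $P_z$ in the $k$-th term is $\dim_\Bbbk\Tor_k(I_x,S_z)$. We may compute it from the resolution $\cP^x_\bullet$, and Lemma~\ref{lem:top} gives the stated value. The formula for $\idim\Sigma_G$ then follows from \eqref{eq:idim}.
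\end{proof}

\begin{cor}\label{cor:ring}
The algebra $\Sigma_G$ is a Gorenstein $R$-algebra if and only if $R$ is Gorenstein and every shadow of $G$ is $R$-acyclic. In this case
\[
 \idim\Sigma_G=\sup_{\fp\in\Spec R}\bigl(\dim R_\fp+h_{\kappa(\fp)}(G)\bigr).
\]
\end{cor}

\begin{proof}
The algebra $\Sigma_G\otimes_R\kappa(\fp)$ is the distance algebra over $\kappa(\fp)$. By Lemma~\ref{lem:rings} and Corollary~\ref{cor:field}, $(\Sigma_G)_\fp$ is Iwanaga--Gorenstein if and only if $R_\fp$ is Gorenstein and all shadows are $\kappa(\fp)$-acyclic. Its self-injective dimension is then $\dim R_\fp+h_{\kappa(\fp)}(G)$.

It remains to note that a bounded complex of finitely generated free $R$-modules is exact if and only if it is exact over every $\kappa(\fp)$. Indeed, an exact one is split, and the converse follows by applying Nakayama's lemma to the lowest non-zero homology.
\end{proof}

This completes the proof of Theorem~\ref{main:criterion}.

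\begin{rmk}
Theorem~\ref{main:criterion} holds for every finite metric space, with the same proof. One grades by $\mathbb R$, allows real $r\geq0$, and replaces $\Sh_x(w,r-1)$ by $\{u\mid\delta_{x,w}(u)<r\}$.
\end{rmk}

\subsection{Finitistic dimension}

\begin{thm}\label{thm:findim}
Let $R=\Bbbk$, and let $G$ have at least one edge. Every $\Sigma_G$-module $M$ of finite projective dimension satisfies $\pdim M\leq h_\Bbbk(G)$ and $\pdim M\leq\diam G-1$.
\end{thm}

\begin{proof}
We may assume that $n:=\pdim M\geq1$. Over a finite-dimensional algebra, every module has a minimal projective resolution. Let $Q_\bullet$ be that of $M$, and choose $z$ such that $P_z$ is a summand of $Q_n$. Then $\Tor_n(M,S_z)\neq0$. Since $\Tor_{n+1}(M,-)=0$, the map $\Tor_n(M,S_z)\to\Tor_n(M,I_z)$ is injective. Corollary~\ref{cor:factor} now gives
\begin{equation}\label{eq:nonzero}
 H_n(M\otimes_\Sigma\cP^z_\bullet)\neq0.
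\end{equation}

The complex $\cP^z_\bullet$ is homotopy equivalent to a complex of projectives whose differentials are radical maps. By Lemma~\ref{lem:top}, the $k$-th term of the latter contains $P_u$ with multiplicity $\dim_\Bbbk\widetilde H_{k-1}(V_z^{>u};\Bbbk)$. This term is zero for $k>h_\Bbbk(G)$, so \eqref{eq:nonzero} implies $n\leq h_\Bbbk(G)$.

Also by \eqref{eq:nonzero}, $n\leq\ecc(z)$. The module $P_z$ embeds in $Q_{n-1}\Sigma_+$, which is annihilated by every $b_{uv}$ with $d(u,v)=\diam G$. Since $e_zb_{zv}\neq0$ for all $v$, it follows that $\ecc(z)\leq\diam G-1$.
\end{proof}

\section{Partial cubes and lattices}\label{sec:families}

\subsection{Shadows in partial cubes}

Let $G$ be a partial cube. Thus $V\subseteq2^E$ for a finite set $E$, and $d(u,v)=|u\SDiff v|$, where $\SDiff$ is the symmetric difference. Fix $x\in V$ and, as in~\cite{CX26b}, write $\ul u:=x\SDiff u$. Then $u\leq_xv$ if and only if $\ul u\subseteq\ul v$, and
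\[
 \delta_{x,w}(u)=2\,|\ul w\setminus\ul u|.
\]
Let $\cS_x$ be the simplicial complex of all subsets of the sets $\ul u$, for $u\in V$. For a face $A\in\cS_x$, consider the non-empty upset
\[
 V_A:=\{u\in V\mid A\subseteq\ul u\}
\]
of $(V,\leq_x)$, and the link $\lk A:=\{F\subseteq E\setminus A\mid A\cup F\in\cS_x\}$.

\begin{prop}\label{prop:cube}
The following are equivalent.
\begin{enumerate}[(a)]
\item Every shadow from $x$ is acyclic.
\item $V_A$ is acyclic for every $A\in\cS_x$.
\item $\lk A$ is acyclic for every $A\in\cS_x$ that is not of the form $\ul u$ with $u\in V$.
\end{enumerate}
If these hold, then $\widetilde H_\bullet(V_x^{>z})\cong\widetilde H_\bullet(\lk\ul z)$ for all $z\in V$. Over a field $\Bbbk$, the projective dimension of $I_x$ is then the Castelnuovo--Mumford regularity $\reg\Bbbk[\cS_x]$ of the Stanley--Reisner ring of $\cS_x$.
\end{prop}

\begin{proof}
(a)$\Leftrightarrow$(b): Fix $w\in V$. For $A\subsetneq\ul w$, put $V'_A:=\bigcup_{e\in\ul w\setminus A}V_{A\cup\{e\}}$. Sorting the chains by the set $A=\ul{u_0}\cap\ul w$, where $u_0$ is the least member, gives
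\[
 C_\bullet(\Sh_x(w,2i),\Sh_x(w,2i-2))=\bigoplus_{A\subseteq\ul w,\ |\ul w\setminus A|=i}C_\bullet(V_A,V'_A)\qquad(i\geq1).
\]
All detours are even. So the shadows $\Sh_x(w,r)$ are all acyclic if and only if $C_\bullet(V_A,V'_A)$ is exact for all $A\subsetneq\ul w$.

Suppose that $V_B$ is acyclic whenever $A\subsetneq B\subseteq\ul w$. Then $V'_A$ is acyclic by Lemma~\ref{lem:nerve}, the nerve being a simplex. Hence $V_A$ is acyclic if and only if $C_\bullet(V_A,V'_A)$ is exact. As $V_{\ul w}$ has a least element, descending induction on $A$ shows that the shadows $\Sh_x(w,r)$ are all acyclic if and only if $V_A$ is acyclic for all $A\subseteq\ul w$. Now let $w$ vary.

(b)$\Leftrightarrow$(c): Let $A\in\cS_x$, and suppose that $V_B$ is acyclic for all faces $B\supsetneq A$. The poset $V_{>A}:=\{u\mid A\subsetneq\ul u\}$ is covered by the upsets $V_{A\cup\{e\}}$, and the nerve of this cover is $\lk A$. By Lemma~\ref{lem:nerve},
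\begin{equation}\label{eq:link}
 \widetilde H_\bullet(V_{>A})\cong\widetilde H_\bullet(\lk A).
\end{equation}
If $A=\ul z$, then $V_A$ has a least element and is acyclic. Otherwise $V_A=V_{>A}$, so $V_A$ is acyclic if and only if $\lk A$ is. The equivalence follows by descending induction on $A$.

Under these conditions, \eqref{eq:link} with $A=\ul z$ gives $\widetilde H_\bullet(V_x^{>z})\cong\widetilde H_\bullet(\lk\ul z)$. By Theorem~\ref{thm:criterion}, Lemma~\ref{lem:top} and (c), we obtain
\begin{equation}\label{eq:reg}
 \pdim I_x=\max\{k\mid\widetilde H_{k-1}(\lk A;\Bbbk)\neq0\text{ for some }A\in\cS_x\}.
\end{equation}
The right-hand side is $\reg\Bbbk[\cS_x]$ by Hochster's formula; see \cite[Lemma~4.13]{CX26b}.
\end{proof}

Thus the regularity formula of \cite[Theorem~2]{CX26b} holds for every partial cube whose distance algebra is Iwanaga--Gorenstein.

\subsection{Complexes of oriented matroids}

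For sign vectors $X,Y\in\{+,-,0\}^E$, let $X\circ Y$ be obtained from $X$ by replacing its zero entries with the corresponding entries of $Y$. Let $S(X,Y)$ be the set of coordinates where $X$ and $Y$ have opposite non-zero signs. A \emph{complex of oriented matroids} (COM)~\cite{BCK18} is a non-empty set $\mathcal L\subseteq\{+,-,0\}^E$ such that, for all $X,Y\in\mathcal L$:
\begin{itemize}
\item $X\circ(-Y)\in\mathcal L$;
\item for each $e\in S(X,Y)$, some $Z\in\mathcal L$ has $Z_e=0$ and agrees with $X\circ Y$ outside $S(X,Y)$.
\end{itemize}
It is \emph{simple} if each coordinate, and each product of two distinct coordinates, takes all three values on $\mathcal L$. Its \emph{topes} are then the members without zero entries, and they span a partial cube, the \emph{tope graph} \cite[Proposition~2]{BCK18}.

Examples from~\cite{BCK18} include median graphs (the $1$-skeleta of CAT(0) cube complexes), lopsided sets, linear extension graphs of posets, and the adjacency graphs of the regions of a real hyperplane arrangement that meet a given open convex set.

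\begin{thm}[{\cite[Theorem~3.5]{HKK25}}]\label{thm:hkk}
Let $x$ be a tope of a simple COM. Consider the set of all topes having prescribed signs in some prescribed coordinates. If this set is non-empty, then it is contractible as a poset under $\leq_x$.
\end{thm}

\begin{cor}\label{cor:com}
Let $G$ be the tope graph of a simple COM. Then $\cP^x_\bullet$ resolves $I_x$ for every $x$ and every $R$. If $R$ is Gorenstein, then $\Sigma_G$ is a Gorenstein $R$-algebra. Over a field, $\idim\Sigma_G=\max_x\reg\Bbbk[\cS_x]$.
\end{cor}

\begin{proof}
The poset $V_A$ consists of the topes that are opposite to $x$ on $A$, so it is contractible by Theorem~\ref{thm:hkk}. Apply Proposition~\ref{prop:cube}, Theorem~\ref{thm:criterion}, Corollary~\ref{cor:ring} and \eqref{eq:idim}.
\end{proof}

For distributive lattices, \eqref{eq:reg} combines with a well-known property of flag complexes to give the optimal bound in terms of $|P|$. It improves on $\idim R+|P|-2$ as soon as $|P|\geq5$.

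\begin{cor}\label{cor:half}
Let $R$ be Gorenstein, and let $G$ be the Hasse graph of $\mathcal J(P)$. Then
\[
 \idim\Sigma_G\leq\idim R+\lfloor|P|/2\rfloor.
\]
Equality holds if $P$ is a disjoint union of two-element chains and at most one further point.
\end{cor}

\begin{proof}
The graph $G$ is a median graph in $2^P$. By Corollaries~\ref{cor:ring} and~\ref{cor:com}, it suffices to treat a field. Let $x$ be an order ideal. A set $A\subseteq P$ lies in $\cS_x$ if and only if some order ideal contains $A\setminus x$ and avoids $A\cap x$. This happens if and only if there are no $a<b$ in $A$ with $a\in x$ and $b\notin x$. Hence $\cS_x$ is a \emph{flag} complex, meaning that a set of vertices is a face as soon as all its pairs are. Links in $\cS_x$ are then flag as well.

By \eqref{eq:reg}, it is enough to show that a flag complex $\Delta$ with $\widetilde H_{k-1}(\Delta)\neq0$ has at least $2k$ vertices. We use induction on the number of vertices, and may assume that $k\geq1$. For a vertex $v$, the Mayer--Vietoris sequence shows that $\widetilde H_{k-1}(\Delta\setminus v)\neq0$ or $\widetilde H_{k-2}(\lk v)\neq0$. In the first case we are done by induction. In the second, $\lk v$ has at least $2k-2$ vertices. It omits $v$ and at least one other vertex, because $\Delta$ is flag and is not a cone.

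For the last assertion, let $x$ consist of the minima of the $m$ two-element chains. Then $\cS_x$ is a join of $m$ copies of $S^0$, or a cone over this join. So some link is an $(m-1)$-sphere, and $\pdim I_x=m$.
\end{proof}

\subsection{Semimodular lattices}

A finite lattice $L$ is \emph{semimodular} if it is graded with a rank function satisfying
\[
 \rk(u\vee v)+\rk(u\wedge v)\leq\rk u+\rk v.
\]
It is \emph{join-distributive} if it is semimodular and contains no \emph{covering diamond}, that is, no three distinct elements $a,b,c$ that cover a common element $p$ and are covered by a common element $q$. See \cite[Proposition~2.1]{Cze14} for equivalent definitions.

\begin{thm}\label{thm:semimodular}
Let $R$ be Gorenstein, and let $G$ be the Hasse graph of a finite semimodular lattice $L$. Then $\Sigma_G$ is a Gorenstein $R$-algebra if and only if $L$ is join-distributive.
\end{thm}

\begin{proof}
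A join-distributive lattice is dual to the lattice of closed sets of a convex geometry~\cite{Ede80}, in which each covering relation adds a single element. Convex geometries are lopsided sets~\cite{BCDK06}, so $G$ is the tope graph of a simple COM~\cite{BCK18}. Corollary~\ref{cor:com} then applies.

Conversely, suppose that $L$ contains a covering diamond $p,a,b,c,q$. We show that $\Sh_a(b,2)$ is not acyclic, as in Example~\ref{eg:shadows}(3). First,
\[
 d(u,v)=2\rk(u\vee v)-\rk u-\rk v.
\]
Indeed, there is a path of this length through $u\vee v$, and by semimodularity the right-hand side changes by exactly $1$ when $v$ moves along an edge.

Write $u^+:=u\vee p$. For $y\in\{a,b\}$, the element $u\vee y=u^+\vee y$ equals $u^+$ if $y\leq u^+$, and covers $u^+$ otherwise. Put $W_y:=\{u\mid y\leq_au\}$ for $y\in\{p,q,b\}$. The distance formula gives
\begin{gather*}
 \delta_{a,b}(u)=2+2\bigl(\rk(u\vee b)-\rk(u\vee a)\bigr),\\
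 W_p=\{u\mid a\not\leq u^+\},\qquad W_q=\{u\mid b\leq u\vee a\},\qquad
 W_b=\{u\mid a\not\leq u^+,\ b\leq u^+\}.
\end{gather*}
Thus $u\notin\Sh_a(b,2)$ if and only if $a\leq u^+$ and $b\not\leq u^+$. It follows that $\Sh_a(b,2)=W_p\cup W_q$. Both of these upsets have a least element, so the Mayer--Vietoris sequence gives
\[
 \widetilde H_1(\Sh_a(b,2))\cong\widetilde H_0(W_p\cap W_q).
\]

The poset $W_p\cap W_q$ contains the upset $W_b$ and the element $c\notin W_b$. To prove that it is disconnected, it suffices to show that $W_b$ is also a downset of it. Let $u\in W_p\cap W_q$ and $v\in W_b$ with $u\leq_av$. From $p\leq_au\leq_av$ we get $d(p,v)=d(p,u)+d(u,v)$, which reads
\[
 \rk v^++\rk u=\rk u^++\rk(u\vee v).
\]
By semimodularity, the right-hand side is at least $\rk(u^+\vee v^+)+\rk u$. Hence $u^+\leq v^+$.

Suppose that $b\not\leq u^+$. Then $u^+\vee b$ and $u^+\vee a$ both cover $u^+$, and $u^+\vee b\leq u^+\vee a$ because $u\in W_q$. So they are equal, and $a\leq u^+\vee b\leq v^+$. This contradicts $v\in W_b$. Therefore $b\leq u^+$, that is, $u\in W_b$.

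Hence $\Sh_a(b,2)$ is not $R$-acyclic, and $\Sigma_G$ is not Gorenstein by Corollary~\ref{cor:ring}.
\end{proof}

\section{Dependence on the characteristic}\label{sec:char}

We construct a partial cube by deleting from a hypercube a set of vertices that is almost stable under complementation.

Fix $m\geq2$. Let $K$ be the barycentric subdivision of a piecewise linear triangulation of the lens space $L(m,1)$. It is a flag complex, and it is a $\Bbbk$-homology $3$-sphere if and only if $m\neq0$ in $\Bbbk$. Let $W$ be its vertex set, let $W'=\{w'\mid w\in W\}$ be a disjoint copy of $W$, and let $Y$ be a set with three elements. Put $E:=W\sqcup W'\sqcup Y$, and write $\overline u:=E\setminus u$. Define families of subsets of $E$ by
\[
 H:=\{\rho\cup\tau'\mid\tau\subseteq\rho\in K\},\qquad B:=H\setminus K,\qquad
 N:=H\cup\{\overline t\mid t\in B\},\qquad V:=2^E\setminus N.
\]
Here $K$ includes its empty face and is regarded as the part of $H$ with $\tau=\emptyset$. Let $G_m$ be the subgraph of the hypercube $2^E$ induced on $V$.

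\begin{lem}\label{lem:isometric}
The graph $G_m$ is an isometric subgraph of $2^E$.
\end{lem}

\begin{proof}
We first prove the following claim. Let $a,b\subseteq E$ and $D:=a\SDiff b$, with $|D|\geq2$ and $a\SDiff\{e\}\in H$ for all $e\in D$. If $a\notin H$, then $|D|=2$ and $b\in H$.

Since $K$ is flag, a set belongs to $H$ if and only if it satisfies the following conditions: it contains no element of $Y$; it contains $w$ whenever it contains $w'$; and it contains no non-edge $\{w_1,w_2\}$ of $K$. Each instance of these conditions involves at most two elements of $E$. If $a$ violates one of them, then every $e\in D$ is involved in it. So $D=\{w,w'\}$ or $D=\{w_1,w_2\}$. In the first case, $b$ is obtained from $a\cup\{w\}\in H$ by removing $w'$. In the second, $b$ is the intersection of the members $a\setminus\{w_1\}$ and $a\setminus\{w_2\}$ of $H$. In both cases $b\in H$, which proves the claim.

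Now let $u,v\in V$ and $D:=u\SDiff v$, with $|D|\geq2$. By induction on $|D|$, it suffices to find $e\in D$ with $u\SDiff\{e\}\in V$. Suppose that all the sets $u\SDiff\{e\}$ lie in $N$. They are pairwise at distance $2$, whereas a member of $H$ and the complement of a member of $B$ differ on all of $Y$. So either they all lie in $H$, or their complements all lie in $B$. The first possibility contradicts the claim, as $u,v\notin H$.

In the second, put $a:=\overline u$ and $b:=\overline v$. These are not in $B$, and $a\SDiff\{e\}\in B$ for all $e\in D$. By the claim, either $a\in K$, or $|D|=2$ and $b\in K$. When $|D|=2$, the hypothesis is symmetric in $a$ and $b$, so we may assume that $a\in K$. Then $a\SDiff\{e\}\in B$ forces $e=w'$ for some $w\in a$. Hence $b=a\cup D\in B$, a contradiction.
\end{proof}

\begin{thm}\label{thm:char}
The distance algebra of $G_m$ over $\Bbbk$ is Iwanaga--Gorenstein if and only if $m\neq0$ in $\Bbbk$.
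\end{thm}

\begin{proof}
If $x$ and $\overline x$ both lie in $V$, then all shadows from $x$ are acyclic by Example~\ref{eg:shadows}(1). The remaining vertices are the sets $x=\overline\sigma$ with $\sigma\in K$. Fix such a vertex. We test condition (c) of Proposition~\ref{prop:cube}.

Consider the simplicial complex
\[
 K_\sigma:=\{C\subseteq E\mid\sigma\SDiff C_0\in N\text{ for all }C_0\subseteq C\}.
\]
Since $\ul u$ is the complement of $\sigma\SDiff u$, we have $A\in\cS_x$ if and only if $\overline A\notin K_\sigma$. For such $A$, the link $\lk A$ is therefore the Alexander dual, on the ground set $\overline A$, of the induced subcomplex $K_\sigma|_{\overline A}$. By combinatorial Alexander duality~\cite{BT09}, one of these complexes is $\Bbbk$-acyclic if and only if the other is. Moreover, $A$ is not of the form $\ul u$ with $u\in V$ exactly when $\overline A=\sigma\SDiff s$ for some $s\in N$. So condition (c) says:
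\begin{equation}\label{eq:test}
 K_\sigma|_{\sigma\SDiff s}\text{ is }\Bbbk\text{-acyclic for every }s\in N\text{ with }\sigma\SDiff s\notin K_\sigma.
\end{equation}

We now identify $K_\sigma$. No member of $N$ meets $Y$ in exactly one element, so the faces of $K_\sigma$ avoid $Y$, and $N$ may be replaced by $H$ in its definition. Thus $C\in K_\sigma$ if and only if $C$ avoids $Y$, the set $\sigma\cup(C\cap W)$ lies in $K$, and $w'\in C$ implies $w\in\sigma\setminus C$. In other words, $K_\sigma$ is the join of $\lk_K\sigma$ with the $0$-spheres $\{w,w'\}$ for $w\in\sigma$. Hence $K_\emptyset=K$, and $K_\sigma$ is a $3$-sphere for $\sigma\neq\emptyset$.

Let $t=\rho\cup\tau'\in H$ with $t\neq\sigma$. The vertices of $K_\sigma$ that lie in $\sigma\SDiff t$ form the set
\[
 F_t:=(\sigma\setminus\rho)\ \cup\ \{w\in\rho\setminus\sigma\mid\sigma\cup\{w\}\in K\}\ \cup\ (\tau\cap\sigma)'.
\]
This is a face of $K_\sigma$, because $K$ is flag and $\tau\subseteq\rho$. It is non-empty: if the first two parts are empty, then $\rho=\sigma$, and then $\tau\cap\sigma=\tau\neq\emptyset$. There are two kinds of $s$ to consider in \eqref{eq:test}.

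If $s=t\in H$, then $t\neq\sigma$ since $\emptyset\in K_\sigma$. The complex $K_\sigma|_{\sigma\SDiff t}$ is the simplex $F_t$, which is acyclic.

If $s=\overline t$ with $t\in B$, then $\sigma\SDiff s$ contains $Y$, so it is not a face of $K_\sigma$. The complex $K_\sigma|_{\sigma\SDiff s}$ is induced on the vertices outside $F_t$. It is a deformation retract of the complement of the closed simplex $F_t$ in the closed orientable $3$-manifold $K_\sigma$. By Poincar\'e--Lefschetz duality, its $i$-th homology is
\[
 H^{3-i}(K_\sigma,F_t;\Bbbk)\cong\widetilde H^{3-i}(K_\sigma;\Bbbk).
\]
It is therefore acyclic if and only if $K_\sigma$ is a $\Bbbk$-homology sphere.

Since $B\neq\emptyset$, condition \eqref{eq:test} holds for all $\sigma\neq\emptyset$, and it holds for $\sigma=\emptyset$ if and only if $m\neq0$ in $\Bbbk$. The theorem follows from Corollary~\ref{cor:field}.
\end{proof}

\appendix

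\section{Proof of Lemma~\ref{lem:rings}}\label{app:rings}

Over a noetherian ring, injective dimension is detected by the $\Ext$-groups out of finitely generated modules, and here these commute with localization. This gives the first assertion. For the second, we may assume that $R$ is local, with maximal ideal $\mathfrak m$ and residue field $\kappa$.

Since $A$ is flat over $R$, injective $A$-modules are injective over $R$. As $A$ is a non-zero free $R$-module, $\idim A_A<\infty$ therefore forces $R$ to be Gorenstein. So both sides of the formula are infinite if $R$ is not Gorenstein.

Let $R$ be Gorenstein of dimension $n$. Then $\Ext^q_A(\overline A,A)\cong\Ext^q_R(\kappa,R)\otimes_RA$ is isomorphic to $\overline A$ for $q=n$ and is zero otherwise. The change-of-rings spectral sequence gives
\[
 \Ext_A^{p+n}(S,A)\cong\Ext^p_{\overline A}(S,\overline A)
\]
for every $\overline A$-module $S$. The algebras $A$ and $\overline A$ have the same simple modules. It remains to show that if $\Ext^i_A(S,A)=0$ for all simple $S$ and all $i>l$, then $\Ext^i_A(M,A)=0$ for all finitely generated $M$ and all $i>l$.

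We use induction on the Krull dimension of $M$ over $R$. The claim is clear for modules of finite length. In general, we may factor out the $\mathfrak m$-power torsion of $M$, which has finite length, and so assume that some $y\in\mathfrak m$ is a non-zero-divisor on $M$. By induction, $\Ext_A^{i+1}(M/yM,A)=0$. Hence $y$ acts surjectively on the finitely generated $R$-module $\Ext^i_A(M,A)$, which vanishes by Nakayama's lemma.\qed

\end{document}
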